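\documentclass[10pt,leqno]{article}
\usepackage[vmargin=2.7cm,hmargin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{Assumptions}{Assumptions}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\H{\mathbb H}\def\BB{\mathbb B}\def\U{\mathbb U}\def\M{\mathbb M}
\def\F{\mathscr F}\def\C{\mathscr C}\def\L{\mathscr L}\def\PP{\mathscr P}
\def\EE{\mathscr E}\def\HS{\mathcal L_2}
\def\d{{\rm d}}\def\e{{\rm e}}\def\<{\langle}\def\>{\rangle}

\title{\bf A Short Proof of Well-Posedness for Distribution-Path Dependent Nonlinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

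\begin{document}
\maketitle

\begin{abstract}
By regularizing the drift and freezing the distribution in one and the same approximation, we obtain a short proof of the existence, continuity and uniqueness theorem of Ren, Tang and Wang for distribution-path dependent SPDEs with a singular drift. The proof uses neither the Skorokhod representation, nor the martingale representation, nor a Yamada--Watanabe theorem. Counterexamples show that the printed statement needs two corrections, one in the moment bound and one in a constant of the uniqueness condition. We prove the theorem with these corrections and under otherwise weaker assumptions.
\end{abstract}

\section{Introduction}

When the forces acting on a random fluid depend on its past and on its statistics, one is led to equations of the form
\begin{equation}\label{EE}
\d X(t)=\{B(t,X(t))+b(t,X_t,\L_{X_t})\}\d t+\sigma(t,X_t,\L_{X_t})\d W(t),\quad X(0)=X_0,\quad t\in[0,T].
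\end{equation}
Here $X_t$ is the path stopped at time $t$ and $\L_{X_t}$ is its law. The state space is a Hilbert space $\H$, while the singular drift $B$ takes values in a larger space $\BB$. The model case is $B(t,X)=-(X\cdot\nabla)X$ with $\H=H^s$ and $\BB=H^{s-1}$. Ren, Tang and Wang \cite[Theorem 1.1]{RTW} solved \eqref{EE} under a Lyapunov condition, and deduced that strong noise prevents blow-up in transport and Camassa--Holm equations. We give a simpler proof of their theorem.

Related results concern singular equations without distribution dependence \cite{BMX,TW}, McKean--Vlasov SDEs under Lyapunov conditions \cite{F,HSS}, and McKean--Vlasov SPDEs in a variational setting \cite{HHL,HLL,HLY}. For the theorem of \cite{RTW} itself we know only the original proof, which is shaped by three difficulties.

\begin{enumerate}[label={\bf(\alph*)}]
\item Stopping a solution does not localize its distribution. The case $B=0$ is therefore solved in two stages: an iteration in distribution for truncated coefficients, and the removal of the truncation by tightness and a Cauchy estimate.
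\item Regularizing $B$ calls for a third limit. Compactness is available in $\BB$, but the coefficients are continuous only along sequences bounded in $\H$. This limit is identified by Skorokhod's representation, further stopping times and the martingale representation.
\item The limit lives on another probability space, and a Yamada--Watanabe theorem is needed to return.
\end{enumerate}

Our proof has a single approximating sequence, and treats these points as follows.

\begin{itemize}
\item For (a), we freeze the distribution on a grid of mesh $T/n$ while replacing $B$ by its $n$-th regularization. On each grid interval this is an ordinary SDE, so the case $B=0$ needs no theory of its own. Euler schemes of this kind go back to \cite{F,KL}. The closest to ours is the finite dimensional scheme of Hong, Hu and Liu \cite[Section 2.2]{HHL}.
\item For (b), we carry a bound for the $\H$-norm of the path as an extra coordinate. The coefficients then become continuous on a Polish space, and the limit needs no localization. Following Jacod and M\'emin \cite{JM1,JM2} (see \cite{C} for SPDEs), we take the limit on an extension of the given space. The Brownian motion is thus unchanged, and the stochastic integral is identified by approximation with step processes, as in \cite{Sk}.
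\item For (c), we apply the same limit result a second time, on the extension. This shows that the approximations converge in probability. The idea is that of \cite{JM2} and of Gy\"ongy and Krylov \cite{GK}.
\end{itemize}

\subsection{A general framework}

We keep the notation of \cite{RTW}. Let $\H,\BB,\U$ be separable Hilbert spaces, with $\H$ densely and compactly embedded in $\BB$. Then $\BB^*\subset\H\subset\BB$ with dense embeddings, and the duality $\<\cdot,\cdot\>$ of $\BB$ and $\BB^*$ agrees with $\<\cdot,\cdot\>_\H$ on $\H\times\BB^*$. Fix $T>0$ and a dense subset $\H_0$ of $\BB^*$. Spaces of Hilbert--Schmidt operators are denoted by $\HS$.

For $\M=\H$ or $\BB$, put $\C_{T,\M}=C([0,T];\M)$ and $\|\xi\|_{T,\M}=\sup_{t\le T}\|\xi(t)\|_\M$. Closed balls of $\H$ are compact in $\BB$, and the weakly continuous paths in $\H$ form the set
$$\C^w_{T,\H}=\{\xi\in\C_{T,\BB}:\|\xi\|_{T,\H}<\infty\}.$$
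It carries the Borel $\sigma$-field inherited from $\C_{T,\BB}$. Let $\PP^w_{T,\H}$ be the set of probability measures on it, and let $\PP_{T,\H}$ consist of those carried by $\C_{T,\H}$. We write $\xi_t=\xi(t\land\cdot)$, and $\mu_t$ for the image of $\mu$ under $\xi\mapsto\xi_t$. Let $\tau^\xi_N=\inf\{t\in[0,T]:\|\xi(t)\|_\H\ge N\}$, where $\inf\emptyset=\infty$. With $\pi$ ranging over the couplings of $\mu$ and $\nu$, and $\tau=T\land\tau_N^\xi\land\tau_N^\eta$, define
$$\W_{2,\BB}(\mu,\nu)^2=\inf_\pi\int\|\xi-\eta\|_{T,\BB}^2\,\pi(\d\xi,\d\eta),\qquad
\W_{2,\BB,N}(\mu,\nu)^2=\inf_\pi\int\|\xi_\tau-\eta_\tau\|_{T,\BB}^2\,\pi(\d\xi,\d\eta).$$
Fix $V\in C^2([0,\infty))$ with $V(0)=0$, $V'>0$, $V''\le0$ and $V(\infty)=\infty$, and set
$$\|\mu\|_V=\int V(\|\xi\|^2_{T,\H})\,\mu(\d\xi),\qquad \PP^V_{T,\H}=\{\mu\in\PP_{T,\H}:\|\mu\|_V<\infty\}.$$

Let $W=\sum_i\beta^ie_i$ be a cylindrical Brownian motion on $\U$ over a complete filtered probability space $(\Omega,\F,\{\F_t\},\P)$. The coefficients are progressively measurable maps
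$$B:[0,T]\times\H\times\Omega\to\BB,\qquad
(b,\sigma):[0,T]\times\C^w_{T,\H}\times\PP^w_{T,\H}\times\Omega\to\H\times\HS(\U;\H).$$
The variable $\omega$ is usually suppressed.

\begin{defn}
(1) A \emph{solution} is a progressively measurable process $X$ with paths in $\C^w_{T,\H}$ which a.s.\ satisfies the integral form of \eqref{EE}. The drift is integrated in $\BB$ in Bochner's sense, and the stochastic integral is a continuous local martingale in $\H$.

(2) An \emph{extension} is a complete filtered probability space $(\Omega\times\Omega',\tilde\F,\{\tilde\F_t\},\tilde\P)$ with first marginal $\P$, such that $\F_t\subset\tilde\F_t$ and $W$ is a cylindrical Brownian motion for $\{\tilde\F_t\}$. Objects on $\Omega$ are identified with their lifts. A \emph{weak solution} is a solution on an extension.
\end{defn}

Such a weak solution is also one in the sense of \cite{RTW}, and random coefficients keep their meaning on an extension.

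\begin{Assumptions}
Each condition is required for all $t\in[0,T]$, all integers $n,N\ge1$, and all $\omega$ outside one null set, which we discard. The constants are deterministic.
\begin{enumerate}[label={$(A_\arabic*)$}]
\item\label{A1} For $\mu\in\PP^V_{T,\H}$ and $\xi,\eta\in\C_{T,\H}$ with $\|\xi\|_{T,\H}\lor\|\eta\|_{T,\H}\le N$,
$$\|b(t,\xi_t,\mu_t)-b(t,\eta_t,\mu_t)\|_\H+\|\sigma(t,\xi_t,\mu_t)-\sigma(t,\eta_t,\mu_t)\|_{\HS(\U;\H)}\le C_N\|\xi_t-\eta_t\|_{T,\H}.$$
Moreover, suppose that $(\xi^j,\mu^j)\in\C_{T,\H}\times\PP^V_{T,\H}$, $\sup_j(\|\xi^j\|_{T,\H}+\|\mu^j\|_V)<\infty$, $\xi^j\to\xi$ in $\C_{T,\BB}$, and $\mu^j\to\mu$ weakly on $\C_{T,\BB}$. Then for $h\in\H_0$,
$$|\<b(t,\xi^j_t,\mu^j_t)-b(t,\xi_t,\mu_t),h\>|+\|\{\sigma(t,\xi^j_t,\mu^j_t)-\sigma(t,\xi_t,\mu_t)\}^*h\|_\U\to0.$$

\item\label{A2} There are progressively measurable maps $B_n:[0,T]\times\H\times\Omega\to\H$ such that, for $\|x\|_\H\lor\|y\|_\H\le N$,
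\begin{gather*}
\|B(t,x)\|_\BB+\|B_n(t,x)\|_\BB\le C_N,\\
\|B_n(t,x)\|_\H\le C_{n,N},\qquad \|B_n(t,x)-B_n(t,y)\|_\H\le C_{n,N}\|x-y\|_\H.
\end{gather*}
If $\xi^n\to\xi$ in $\C_{T,\BB}$ and $\sup_n\|\xi^n\|_{T,\H}<\infty$, then
$$\int_0^T|\<B_n(s,\xi^n(s))-B(s,\xi(s)),h\>|\,\d s\to0,\quad h\in\H_0.$$

\item\label{A3} There are $K_1,K_2>0$ with the following property. Let $\xi\in\C_{T,\H}$, $\mu\in\PP_{T,\H}$, $x=\xi(t)$ and $r=\|x\|_\H^2$, and evaluate $b,\sigma$ at $(t,\xi_t,\mu_t)$. Then
$$V'(r)\big\{2\<B_n(t,x)+b,x\>_\H+\|\sigma\|^2_{\HS(\U;\H)}\big\}+2V''(r)\|\sigma^*x\|_\U^2\le K_1-K_2\frac{V'(r)^2\|\sigma^*x\|_\U^2}{1+V(r)}.$$

\item\label{A4} There are bounded linear operators $T_n:\BB\to\H$ such that $\|T_nx\|_\H\le\|x\|_\H$ and $\|T_nx-x\|_\H\to0$ for $x\in\H$, and $|\<T_nB(t,x),T_nx\>_\H|\le C_N$ for $\|x\|_\H\le N$.

\item\label{A5} There are $K\ge0$, $\varepsilon>0$ and an increasing sequence $C_N>0$ such that, for $\mu,\nu\in\PP^w_{T,\H}$ and $\xi,\eta\in\C^w_{T,\H}$ with $\|\xi\|_{T,\H}\lor\|\eta\|_{T,\H}\le N$,
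\begin{gather*}
\<B(t,\xi(t))-B(t,\eta(t)),\xi(t)-\eta(t)\>_\BB\le C_N\|\xi(t)-\eta(t)\|_\BB^2,\\
\|b(t,\xi_t,\mu_t)-b(t,\eta_t,\nu_t)\|_\BB+\|\sigma(t,\xi_t,\mu_t)-\sigma(t,\eta_t,\nu_t)\|_{\HS(\U;\BB)}\le C_ND_N,
\end{gather*}
where $D_N=\|\xi_t-\eta_t\|_{T,\BB}+\W_{2,\BB,N}(\mu_t,\nu_t)+K\e^{-\varepsilon C_N}(1\land\W_{2,\BB}(\mu_t,\nu_t))$.

\item[$(A_5')$] Condition \ref{A5} holds and, with the same constants,
$$\|\sigma(t,\xi_t,\mu_t)-\sigma(t,\eta_t,\nu_t)\|^2_{\HS(\U;\BB)}\le C_ND_N^2.$$
\end{enumerate}
\end{Assumptions}

\begin{thm}\label{T1}
Assume \ref{A1}--\ref{A3}. Let $X_0$ be $\H$-valued and $\F_0$-measurable, with $\Lambda:=K_1T+\E V(\|X_0\|_\H^2)<\infty$.
\begin{enumerate}[label={\bf(\roman*)}]
\item Equation \eqref{EE} has a weak solution $X$ with $X(0)=X_0$ and
\begin{equation}\label{Q}
\|\L_{X_T}\|_V=\tilde\E V(\|X_T\|^2_{T,\H})\le\delta:=1+\Big(2+\frac4{K_2}\Big)\Lambda.
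\end{equation}
\item Under \ref{A4}, every solution or weak solution with $\|\L_{X_T}\|_V<\infty$ is a.s.\ continuous in $\H$.
\item Under \ref{A5}, there is a solution on the given probability space which starts at $X_0$ and satisfies \eqref{Q}. No other solution starting at $X_0$ has the same law. Under $(A_5')$, there is no other solution starting at $X_0$ at all.
\end{enumerate}
\end{thm}

\begin{rem}\label{R1}
Conditions \ref{A2}--\ref{A5} are those of \cite{RTW}. Their $(A_1)$ also asks for Lipschitz continuity in $\mu$ and for two bounds on the coefficients, none of which we need. Their hypothesis $X_0\in L^2$ implies $\Lambda<\infty$, because $V(r)\le V'(0)r$. Thus Theorem \ref{T1} contains \cite[Theorem 1.1]{RTW}, except at two points where that statement is false as printed.

(1) The printed moment bound is $2K_1T+1+64\Lambda/K_2$. It fails for $B=b=\sigma=0$, $V(r)=r$, $K_1=1$, $K_2=128$ and a constant $X_0$ with $\|X_0\|_\H^2>5T+2$. The initial term is dropped in the proof of \cite[Lemma 2.3]{RTW}. Restoring it gives $1+(2+64/K_2)\Lambda$, which is weaker than \eqref{Q}. The printed bound follows from \eqref{Q} when $K_2\le30$, and $K_2$ can always be decreased in \ref{A3}.

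(2) Uniqueness is asserted there under \ref{A5}. However, step (b1) in the proof of \cite[Proposition 2.1]{RTW} bounds the \emph{squared} differences of the coefficients with the constant $C_N$, whereas \ref{A5} supplies $C_N^2$. So that argument uses $(A_5')$, and Theorem \ref{T2} below shows that \ref{A5} is not enough. The analogous condition in \cite[Theorem 2.1]{HHL} is also stated for the square. When $K=0$, the case invoked in the examples of \cite{RTW}, the two conditions are equivalent: replace $C_N$ by $C_N+C_N^2$.
\end{rem}

\begin{rem}
Besides It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality and Kolmogorov's continuity criterion, we use two classical results.
\begin{description}
\item[Local solvability \cite{M}.] Consider an It\^o equation in $\H$ without distribution dependence. Suppose its progressively measurable, path dependent coefficients are bounded and Lipschitz on each ball of $\C_{T,\H}$, uniformly in $(t,\omega)$. Then it has a unique continuous solution up to the explosion time.
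\item[Prokhorov's theorem for stable convergence \cite{JM1,HL}.] Let $Y^n$ be a tight sequence of random variables on $(\Omega,\F,\P)$ with values in a Polish space $\EE$. Then there is a probability measure $\tilde\P$ on $\Omega\times\EE$ such that, along a subsequence,
\begin{equation}\label{ST}
\int g(\omega,Y^n(\omega))\,\P(\d\omega)\to\int g\,\d\tilde\P
\end{equation}
for all bounded measurable $g$ that are continuous in the second variable.
\end{description}
The use of $T_n$ in (ii), and of Gr\"onwall's lemma on short intervals in (iii), comes from \cite{RTW}. The function of a process and its running maximum which gives \eqref{Q} is of Az\'ema--Yor type \cite{AY}.
\end{rem}

\subsection{The uniqueness condition}

Scheutzow \cite{S} showed that local Lipschitz conditions do not ensure uniqueness for McKean--Vlasov equations. The same turns out to be true of \ref{A5}. The next result serves only to justify Remark \ref{R1}(2), and plays no part in the proof of Theorem \ref{T1}.

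\begin{thm}\label{T2}
Let $\H=\BB=\U=\R$, $T=1$ and $B=b=0$. There are a bounded nonrandom coefficient $\sigma$ and an initial value $X_0\in L^2$ such that $(A_1)$--$(A_5)$ of \cite{RTW} hold, but \eqref{EE} has two solutions with different laws.
\end{thm}

We construct the approximations in Section 2. Sections 3 and 4 contain the proofs of the two theorems.

\section{Regular case: frozen distribution}

In this section and the next, the hypotheses of Theorem \ref{T1} are in force. Let $P_k$ be finite rank orthogonal projections increasing to the identity of $\H$. Since the embedding into $\BB$ is compact, $\|I-P_k\|_{\H\to\BB}\to0$. Hence, for $\xi\in\C^w_{T,\H}$,
\begin{equation}\label{PK}
P_k\xi\in\C_{T,\H},\qquad\|P_k\xi\|_{T,\H}\le\|\xi\|_{T,\H},\qquad\|P_k\xi-\xi\|_{T,\BB}\to0.
\end{equation}
We first note that the Lyapunov condition bounds the coefficients uniformly in the distribution.

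\begin{lem}\label{L1}
For each $N\ge1$ there is a constant $L_N$ such that
$$\|b(t,\xi_t,\mu_t)\|_\H+\|\sigma(t,\xi_t,\mu_t)\|_{\HS(\U;\H)}\le L_N$$
whenever $t\in[0,T]$, $\xi\in\C^w_{T,\H}$, $\mu\in\PP^w_{T,\H}$, $\|\xi\|_{T,\H}\le N$ and $\|\mu\|_V<\infty$.
\end{lem}

\begin{proof}
Suppose first that $\mu\in\PP^V_{T,\H}$. For the zero path, \ref{A3} reads $V'(0)\|\sigma(t,0,\mu_t)\|^2_{\HS(\U;\H)}\le K_1$. By \ref{A1}, $\sigma$ is therefore bounded on each ball of $\C_{T,\H}$, uniformly in $(t,\mu,\omega)$. Now apply \ref{A3} with $n=1$ to a constant path $x$ with $\|x\|_\H=1$. The terms containing $B_1$ or $\sigma$ are bounded, so $\<b(t,x,\mu_t),x\>_\H\le c$ for a constant $c$. By \ref{A1}, $\<b(t,0,\mu_t),x\>_\H\le c+C_1$ for all such $x$, that is, $\|b(t,0,\mu_t)\|_\H\le c+C_1$. Using \ref{A1} again, we get the assertion on $\C_{T,\H}\times\PP^V_{T,\H}$.

In general, apply this bound to $(P_k\xi,\mu\circ P_k^{-1})$. By \eqref{PK}, \ref{A1} and the density of $\H_0$ in $\H$, the corresponding values of $b$ and $\sigma$ converge weakly in $\H$ and $\HS(\U;\H)$ to those at $(\xi,\mu)$. The bound passes to weak limits.
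\end{proof}

Let $\theta_n(t)=\frac Tn\lfloor\frac{nt}T\rfloor$. Writing $\mu^n=\L_{X^n_T}$, we consider
\begin{equation}\label{EN}
\d X^n(t)=\{B_n(t,X^n(t))+b(t,X^n_t,\mu^n_{\theta_n(t)})\}\d t+\sigma(t,X^n_t,\mu^n_{\theta_n(t)})\d W(t),\quad X^n(0)=X_0.
\end{equation}

\begin{prp}\label{P1}
For each $n\ge1$, equation \eqref{EN} has an adapted solution with paths in $\C_{T,\H}$ and $\|\mu^n\|_V\le\delta$.
\end{prp}

\begin{proof}
Let $t_j=jT/n$. Suppose that $X^n$ has been constructed on $[0,t_j]$ with $\L_{X^n_{t_j}}\in\PP^V_{T,\H}$, which is trivial for $j=0$. Then the measures in \eqref{EN} are known for $t<t_{j+1}$. By \ref{A1}, \ref{A2} and Lemma \ref{L1}, local solvability continues $X^n$ up to $t_{j+1}$ or an earlier explosion. Put
$$\kappa=K_2/2,\qquad R(t)=1+V(\|X^n(t)\|_\H^2),\qquad S(t)=\max_{s\le t}R(s).$$
With $\d M=2V'(\|X^n\|_\H^2)\<\sigma^*X^n,\d W\>_\U$, It\^o's formula and \ref{A3} give
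$$\d R+\frac\kappa{2R}\,\d\<M\>\le K_1\d t+\d M.$$
Let $\Phi=\kappa S+R^{1+\kappa}S^{-\kappa}$. Its partial derivative in $S$ vanishes on $\{R=S\}$, which carries $\d S$. Therefore
$$\d\Phi=(1+\kappa)(R/S)^\kappa\Big(\d R+\frac\kappa{2R}\,\d\<M\>\Big)\le(1+\kappa)\big(K_1\d t+(R/S)^\kappa\d M\big).$$
Moreover, $\Phi(0)=(1+\kappa)R(0)$ and $\Phi\ge\kappa S+S^{-\kappa}\ge1+\kappa(S-\log S)\ge1+\kappa S/2$. Stopping at $\tau^{X^n}_N$ and taking expectations, we obtain
$$1+\frac\kappa2\,\E S(t_{j+1}\land\tau_N^{X^n})\le(1+\kappa)(1+\Lambda),\quad\text{that is,}\quad\E S(t_{j+1}\land\tau_N^{X^n})\le1+\delta.$$
Let $N\to\infty$. Since $V(\infty)=\infty$, there is no explosion on $[0,t_{j+1}]$, and $\|\L_{X^n_{t_{j+1}}}\|_V\le\delta$. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Part (i) is contained in the following proposition, which we use again for (iii).

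\begin{prp}\label{P2}
For every subsequence of $\{X^n\}$ there are a further subsequence and a weak solution $X$ of \eqref{EE}, satisfying $X(0)=X_0$ and \eqref{Q}, such that
\begin{equation}\label{CV}
\E g(X^n)\to\tilde\E g(X)
\end{equation}
for all bounded measurable $g:\Omega\times\C_{T,\BB}\to\R$ that are continuous in the second variable.
\end{prp}

\begin{proof}
\textbf{(a) The extension.} The set
$$\EE=\{(\xi,r)\in\C_{T,\BB}\times[0,\infty):\|\xi\|_{T,\H}\le r\}$$
is closed, hence Polish. Along a convergent sequence in $\EE$, the paths converge in $\C_{T,\BB}$ and stay bounded in $\H$. This is the convergence required in \ref{A1} and \ref{A2}.

Let $Y^n=(X^n,\|X^n\|_{T,\H})$. By Proposition \ref{P1}, $\P(\|X^n\|_{T,\H}\ge N)\le\delta/V(N^2)$. For $\tau=\tau_N^{X^n}$, Lemma \ref{L1}, the first bound in \ref{A2} and the BDG inequality give
$$\sup_n\E\|X^n(t\land\tau)-X^n(s\land\tau)\|_\BB^4\le c_N|t-s|^2.$$
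By Kolmogorov's criterion, the $\frac18$-H\"older seminorms of the $X^n$ in $\BB$ are thus bounded in probability. A subset of $\EE$ on which $r$ and this seminorm are bounded is relatively compact, by the Arzel\`a--Ascoli theorem. So $\{Y^n\}$ is tight. From now on, $n$ runs through a further subsequence satisfying \eqref{ST}.

On $(\Omega\times\EE,\tilde\P)$ put $X(\omega,\xi,r)=\xi$ and $\mu=\L_{X_T}$, and let $\tilde\F_t$ be generated by $\F_t$, $X_t$ and the null sets. Then \eqref{CV} holds. In particular, $\tilde\P$ has first marginal $\P$, and $\mu^n\to\mu$ weakly on $\C_{T,\BB}$. Taking $g=1\land\|\xi(0)-X_0\|_\BB$ in \eqref{ST} gives $X(0)=X_0$. Taking $g=k\land V(r^2)$ and letting $k\to\infty$ gives \eqref{Q}. Finally, let $A\in\F_s$ and $f\in C_b(\C_{T,\BB})$, and let $\zeta$ be a bounded measurable function of the increments of $W$ after time $s$. The identity $\E[1_Af(X^n_s)\zeta]=\E[1_Af(X^n_s)]\,\E\zeta$ passes to the limit, so these increments are independent of $\tilde\F_s$. We have thus constructed an extension.

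\textbf{(b) The coefficients.} Fix $t\in(0,T]$ and $h\in\H_0$, and let $\mathbb L=L^2([0,t];\U)$. For each $\omega$, define $\Psi=(F,G):\C^w_{T,\H}\to\R\times\mathbb L$ by
$$F(\xi)=\Big\<\xi(t)-\xi(0)-\int_0^t\{B(s,\xi(s))+b(s,\xi_s,\mu_s)\}\d s,\,h\Big\>,\qquad G(\xi)(s)=\sigma(s,\xi_s,\mu_s)^*h.$$
Define $\Psi_n=(F_n,G_n)$ in the same way, with $B_n$ and $\mu^n_{\theta_n(s)}$ in place of $B$ and $\mu_s$. We also regard these maps as functions on $\EE$. By \eqref{PK}, the set $\EE_0=\{(\xi,r)\in\EE:\xi\in\C_{T,\H}\}$ is dense in $\EE$. The map $(s,\xi)\mapsto\xi_s$ is continuous on $[0,T]\times\C_{T,\BB}$, so $\mu^n_{\theta_n(s)}\to\mu_s$ weakly. Hence \ref{A1}, \ref{A2}, Lemma \ref{L1} and dominated convergence give, for each $\omega$,
\begin{equation}\label{CC}
\Psi_{n_j}(y_j)\to\Psi(y)\quad\text{whenever }n_j\uparrow\infty\text{ and }\EE_0\ni y_j\to y\in\EE.
\end{equation}
(To use \ref{A2} along a subsequence, fill in the missing terms with the limit path.)

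It follows that $\Psi$ is continuous on $\EE$. Indeed, if $z_j\to y$ in $\EE$, then \eqref{CC} provides $n_j\uparrow\infty$ and $y_j\in\EE_0$ with $\operatorname{dist}(y_j,z_j)+\|\Psi_{n_j}(y_j)-\Psi(z_j)\|<1/j$. Applying \eqref{CC} to these $y_j$ gives $\Psi(z_j)\to\Psi(y)$. Continuity and \eqref{CC} imply, by extraction of convergent subsequences, that $\Psi_n\to\Psi$ uniformly on $\Gamma\cap\EE_0$ for each compact $\Gamma\subset\EE$ and each $\omega$. Since $\{Y^n\}$ is tight and lies in $\EE_0$, we get $\Psi_n(X^n)-\Psi(X^n)\to0$ in probability. With \eqref{ST}, this shows that
\begin{equation}\label{LM}
\E\varphi(\Psi_n(X^n))\to\tilde\E\varphi(\Psi(X))
\end{equation}
for every bounded measurable $\varphi$ on $\Omega\times(\R\times\mathbb L)$ such that each $\varphi(\omega,\cdot)$ is Lipschitz.

\textbf{(c) The equation.} For a progressively measurable $f$ with paths in $\mathbb L$, write $J(f)=\int_0^t\<f(s),\d W(s)\>_\U$. Stop when $\int_0^\cdot\|f\|_\U^2\d s$ reaches $1$ and apply the BDG inequality. With an absolute constant $c$, this gives
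\begin{equation}\label{BD}
\E[1\land|J(f)|]\le\P(\|f\|_{\mathbb L}\ge1)+(c-1)\E[1\land\|f\|_{\mathbb L}]\le c\,\E[1\land\|f\|_{\mathbb L}],
\end{equation}
and likewise under $\tilde\P$.

Divide $[0,t]$ into $k$ equal intervals. Let $Q_kf$ vanish on the first. On each later interval, let it be the mean of $f$ over the preceding one, projected onto $\operatorname{span}\{e_1,\dots,e_k\}$. The $Q_k$ are contractions of $\mathbb L$ which preserve adaptedness. They converge strongly to the identity, as one checks on continuous $f$. Also, $J(Q_kf)$ is a finite sum, which for fixed $\omega$ is a bounded linear functional of $f\in\mathbb L$.

By \eqref{EN}, $F_n(X^n)=J(G_n(X^n))$. Using \eqref{LM}, then \eqref{BD}, then \eqref{LM} again, we obtain
\begin{align*}
\tilde\E\big[1\land|F(X)-J(Q_kG(X))|\big]
&=\lim_n\E\big[1\land|J((I-Q_k)G_n(X^n))|\big]\\
&\le c\lim_n\E\big[1\land\|(I-Q_k)G_n(X^n)\|_{\mathbb L}\big]
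=c\,\tilde\E\big[1\land\|(I-Q_k)G(X)\|_{\mathbb L}\big].
\end{align*}
As $k\to\infty$, the right side tends to $0$, and $J(Q_kG(X))\to J(G(X))$ in probability by \eqref{BD}. Thus $F(X)=J(G(X))$ a.s., which is \eqref{EE} at time $t$ tested against $h$. By \ref{A2} and Lemma \ref{L1}, the two integrals in \eqref{EE} exist and are continuous in $\BB$ and $\H$ respectively. Countably many $h\in\H_0$ separate the points of $\BB$, so $X$ is a solution.
\end{proof}

\begin{proof}[Proof of {\rm(ii)} in Theorem \ref{T1}]
With the coefficients evaluated along $X$, put
$$M_n(t)=2\int_0^t\<(T_n\sigma)^*T_nX,\d W\>_\U,\qquad M(t)=2\int_0^t\<\sigma^*X,\d W\>_\U.$$
It\^o's formula in $\H$ gives
$$\|T_nX(t)\|_\H^2-M_n(t)=\|T_nX(0)\|_\H^2+\int_0^t\big\{2\<T_n(B+b),T_nX\>_\H+\|T_n\sigma\|^2_{\HS(\U;\H)}\big\}\d s.$$
On $\{\|X\|_{T,\H}\le N\}$, the right side is Lipschitz in $t$ with constant $2C_N+2NL_N+L_N^2$, by \ref{A4} and Lemma \ref{L1}. Along each path, $(T_n\sigma)^*T_nX\to\sigma^*X$ boundedly in $\U$. Hence $M_n\to M$ uniformly in probability, and a.s.\ along a subsequence. It follows that $\|X(\cdot)\|_\H^2-M$ is a.s.\ Lipschitz. So $X$ is weakly continuous and has a continuous norm, which makes it continuous in $\H$.
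\end{proof}

\begin{proof}[Proof of {\rm(iii)} in Theorem \ref{T1}]
\textbf{(a) Uniqueness.} Let $X,Y$ be solutions starting at $X_0$. If they have the same law, we need \ref{A5} only for $\mu=\nu$. For such arguments $(A_5')$ holds with $K=0$ and with $C_N+C_N^2$ in place of $C_N$. The following computation under $(A_5')$ therefore proves both uniqueness assertions.

Let $Z=X-Y$ and $\tau_N=\tau_N^X\land\tau_N^Y$. This is a stopping time of $\{\F_{t+}\}$, for which $W$ is still a Brownian motion. The paths are bounded in $\H$, so the bounded functions $u_N(t)=\E\|Z_{t\land\tau_N}\|^2_{T,\BB}$ increase to $u(t)=\E\|Z_t\|^2_{T,\BB}\in[0,\infty]$. The coupling $(X_t,Y_t)$ shows that
$$\W_{2,\BB,N}(\L_{X_t},\L_{Y_t})^2\le u_N(t),\qquad\W_{2,\BB}(\L_{X_t},\L_{Y_t})^2\le u(t).$$
Let $D_N(s)$ be the quantity in \ref{A5} for $X_s,Y_s$ and their laws. Before $\tau_N$, It\^o's formula and $(A_5')$ show that $\|Z\|_\BB^2$ has drift at most $5C_ND_N^2$, and that its quadratic variation has density at most $4C_N\|Z\|_\BB^2D_N^2$. By the BDG and Young inequalities,
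$$u_N(t)\le\tfrac12u_N(t)+c'C_N\,\E\int_0^{t\land\tau_N}D_N(s)^2\d s,$$
and consequently
$$u_N(t)\le cC_N\int_0^t\big\{u_N(s)+K^2\e^{-2\varepsilon C_N}(1\land u(s))\big\}\d s,$$
where $c',c$ are absolute constants. Suppose that $u(t_0)=0$. For $t_0\le t\le(t_0+\varepsilon/c)\land T$, Gr\"onwall's lemma gives
$$u_N(t)\le cK^2C_N\e^{-\varepsilon C_N}\int_{t_0}^t(1\land u(s))\,\d s\le\frac{cK^2}\varepsilon\int_{t_0}^t(1\land u(s))\,\d s.$$
Let $N\to\infty$ and apply Gr\"onwall's lemma once more, to get $u(t)=0$. Starting from $t_0=0$, we reach $u(T)=0$ in finitely many steps.

\textbf{(b) Existence.} Take a subsequence and a weak solution $X$ from Proposition \ref{P2}. On the extension carrying $X$, the assumptions still hold and the $X^n$ still solve \eqref{EN}. Apply Proposition \ref{P2} to this subsequence, with the extension as the underlying space. We obtain a further subsequence and a solution $X'$ on a further extension, whose expectation we denote by $\E'$.

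Both $X$ and $X'$ start at $X_0$ and have the law $\lim_n\mu^n$. Hence $X'=X$ by (a). The function $g(\xi)=1\land\|\xi-X\|_{T,\BB}$ is admissible in this second use of \eqref{CV}, so
$$\tilde\E\big[1\land\|X^n-X\|_{T,\BB}\big]\to\E'\big[1\land\|X'-X\|_{T,\BB}\big]=0.$$
Thus $X$ is the a.s.\ limit of a subsequence of the $X^n$. It therefore coincides a.s.\ with an $\{\F_t\}$-adapted process on $\Omega$, and this process is the required solution.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The initial value selects a level $k$. The noise at level $k$ receives an impulse of order $\e^{-16^k}$ from level $k+1$, and amplifies it to order one within time $4^{-k}$. These times are summable, so the motion can start from rest.

For $k\ge1$, let $x_k=k-\frac12$ and $\P(X_0=x_k)=2^{-k}$. With $c=\e/\E[\frac14\land|W(1)|]$, define
\begin{gather*}
\phi_k(x)=(\tfrac14-|x-x_k|)^+,\qquad f_k(\xi)=\phi_k(\xi(0))\land\|\xi-x_k\|_{T,\R},\qquad m_k(\mu)=c\,16^k\int f_k\,\d\mu,\\
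a_k(t)=1_{\{t\ge4^{-k}\}}\exp\big\{-64^k(2\cdot4^{-k}-t)^+\big\},\\
\sigma(t,\xi,\mu)=\sum_{k\ge1}4\phi_k(\xi(0))\min\big\{a_k(t),\ m_k(\mu)+\e^{1-16^k}m_{k+1}(\mu)\big\}.
\end{gather*}

\begin{proof}[Proof of $(A_1)$--$(A_5)$]
The $\phi_k$ have disjoint supports, so $0\le\sigma\le1$. Each $f_k$ is $1$-Lipschitz with values in $[0,\frac14]$. Hence $\sigma$ is $4$-Lipschitz in $\xi$ and weakly continuous in $\mu$. Conditions \ref{A2}--\ref{A4} hold with $B_n=0$, $T_n=I$, $V(r)=r$, $K_1=2$ and $K_2=1$.

Let $k\le N$, let $\xi,\eta$ be any continuous paths, and put $\tau=\tau_N^\xi\land\tau_N^\eta$. We claim that
$$|f_k(\xi)-f_k(\eta)|\le\rho:=\|\xi_{T\land\tau}-\eta_{T\land\tau}\|_{T,\R}.$$
This is clear if $\tau=\infty$ or $\rho\ge\frac14$. Otherwise $|\xi(\tau)|$ and $|\eta(\tau)|$ both exceed $N-\frac14\ge x_k+\frac14$. Then $f_k(\xi)=\phi_k(\xi(0))$ and $f_k(\eta)=\phi_k(\eta(0))$, and the claim follows. Thus $|m_k(\mu)-m_k(\nu)|\le c\,16^N\W_{2,\R,N}(\mu,\nu)$ for $k\le N$.

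For paths $\xi,\eta$ bounded by $N$, only the terms with $k\le N$ contribute to $\sigma$. Therefore
$$|\sigma(t,\xi,\mu)-\sigma(t,\eta,\nu)|\le4\|\xi-\eta\|_{T,\R}+2c\,16^N\W_{2,\R,N}(\mu,\nu)+c\,16^{N+1}\e^{1-16^N}(1\land\W_{2,\R}(\mu,\nu)).$$
This gives \ref{A5} with $C_N=2c\,16^N$, $\varepsilon=1/(2c)$ and $K=8\e$. Since $\W_{2,\R,N}\le\W_{2,\R}$, it also gives the Lipschitz condition in $(A_1)$ of \cite{RTW}. The remaining parts of that condition follow from the boundedness and continuity of $\sigma$.
\end{proof}

\begin{proof}[Proof of non-uniqueness]
Every $f_k$ vanishes on every constant path $x_j$, so $X\equiv X_0$ is a solution. Now put $Y(t)=x_k+\int_0^ta_k(s)\,\d W(s)$ on $\{X_0=x_k\}$, and let $\nu=\L_{Y_T}$. Its law differs from that of $X$. To see that $Y$ is also a solution, it suffices to show that
\begin{equation}\label{AM}
a_k(t)\le m_k(\nu_t)+\e^{1-16^k}m_{k+1}(\nu_t),\qquad k\ge1,\ t\in[0,1].
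\end{equation}
Let $v_k(t)=\int_0^ta_k(s)^2\d s\le1$. Since $X_0$ is independent of $W$,
$$m_k(\nu_t)\ge c\,8^k\,\E\big[\tfrac14\land\big(v_k(t)^{1/2}|W(1)|\big)\big]\ge\e\,8^kv_k(t)^{1/2}.$$
If $t\ge4^{-k}+64^{-k}$, then $a_k\ge a_k(t)/\e$ on $[t-64^{-k},t]$, and so $m_k(\nu_t)\ge a_k(t)$. If $4^{-k}\le t<4^{-k}+64^{-k}$, then $a_k(t)\le\e^{1-16^k}$, while the preceding case at level $k+1$ gives $m_{k+1}(\nu_t)\ge a_{k+1}(t)=1$. If $t<4^{-k}$, then $a_k(t)=0$. This proves \eqref{AM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. Az\'ema, M. Yor, \emph{Une solution simple au probl\`eme de Skorokhod,} S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 90--115.

\bibitem{BMX} M. Bagnara, M. Maurelli, F. Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations,} arXiv:2305.09852.

\bibitem{C} D. Criens, \emph{A limit theory for controlled McKean--Vlasov SPDEs,} arXiv:2310.00928.

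\bibitem{F} T. Funaki, \emph{A certain class of diffusion processes associated with nonlinear parabolic equations,} Z. Wahrsch. Verw. Gebiete 67 (1984), 331--348.

\bibitem{GK} I. Gy\"ongy, N. Krylov, \emph{Existence of strong solutions for It\^o's stochastic equations via approximations,} Probab. Theory Related Fields 105 (1996), 143--158.

\bibitem{HSS} W. Hammersley, D. \v{S}i\v{s}ka, L. Szpruch, \emph{McKean--Vlasov SDEs under measure dependent Lyapunov conditions,} arXiv:1802.03974.

\bibitem{HL} E. H\"ausler, H. Luschgy, \emph{Stable Convergence and Stable Limit Theorems,} Springer, 2015, Chapters 2 and 3.

\bibitem{HHL} W. Hong, S. Hu, W. Liu, \emph{McKean--Vlasov SDE and SPDE with locally monotone coefficients,} arXiv:2205.04043.

\bibitem{HLL} W. Hong, S. Li, W. Liu, \emph{McKean--Vlasov stochastic partial differential equations: existence, uniqueness and propagation of chaos,} arXiv:2306.15508.

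\bibitem{HLY} W. Hong, W. Liu, L. Yang, \emph{Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos,} arXiv:2607.17195.

\bibitem{JM1} J. Jacod, J. M\'emin, \emph{Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e,} S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 529--546.

\bibitem{JM2} J. Jacod, J. M\'emin, \emph{Weak and strong solutions of stochastic differential equations: existence and stability,} Stochastic Integrals, Lecture Notes in Math. 851, Springer, 1981, 169--212.

\bibitem{KL} P. E. Kloeden, T. Lorenz, \emph{Stochastic differential equations with nonlocal sample dependence,} Stoch. Anal. Appl. 28 (2010), 937--945.

\bibitem{M} M. M\'etivier, \emph{Semimartingales: A Course on Stochastic Processes,} de Gruyter, 1982.

\bibitem{RTW} P. Ren, H. Tang, F.-Y. Wang, \emph{Distribution-path dependent nonlinear SPDEs with application to stochastic transport type equations,} arXiv:2007.09188. (Our citations refer to the arXiv text.)

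\bibitem{S} M. Scheutzow, \emph{Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations,} J. Austral. Math. Soc. Ser. A 43 (1987), 246--256.

\bibitem{Sk} A. V. Skorokhod, \emph{Studies in the Theory of Random Processes,} Addison-Wesley, 1965.

\bibitem{TW} H. Tang, F.-Y. Wang, \emph{A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise,} arXiv:2208.08312.

\end{thebibliography}
\end{document}
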